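\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{exl}{Example}
\newtheorem*{red}{Reminder}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Taut Submanifolds and Their Focal Chambers}
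\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Wiesendorf, a closed submanifold of a complete Riemannian manifold is $\Z_2$-taut if all its energy functionals are Morse-Bott functions. We strengthen this conclusion in two ways. First, in a simply connected ambient space, the normal exponential map sends each component of the set of non-focal vectors diffeomorphically onto a dense open set. These components index one basis of the $\Z_2$-homology of the path space that is adapted to all sublevels of all energy functionals at once. Second, we determine the possible coefficients: a taut submanifold is either taut over $\Z$ or taut in characteristic two only, and the negative bundles of the critical circles decide which. The first torsion in the homology of the path space has exponent two, while in higher degrees every finite abelian group can occur as a subgroup.
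\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Carter and West \cite{CW}, a submanifold of a Euclidean space is called taut if its non-degenerate squared distance functions are perfect. This notion was carried over to closed submanifolds $L$ of complete Riemannian manifolds $M$ in \cite{GH} and \cite{TT}. The distance function is then replaced by the energy $E_q$ on the space $\cP_q$ of $H^1$-paths from $L$ to a point $q$. Given a coefficient ring $R$, we say that $L$ is \emph{$R$-taut} if, for every non-focal point $q$, the $R$-homology of each sublevel of $E_q$ injects into that of $\cP_q$. Over a field this says that $E_q$ is perfect, and $L$ is \emph{taut} if this holds over some field.

Extending a result of Ozawa \cite{Oz}, Terng and Thorbergsson showed that all energy functionals of a taut submanifold are Morse-Bott functions \cite[Theorem 2.8]{TT}. Wiesendorf proved that, conversely, the Morse-Bott property implies $\Z_2$-tautness \cite[Theorems 2.9 and 2.11]{W14}. He has recently shown that in a Euclidean space this property is equivalent to the Dupin condition \cite{W26a}.

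We are concerned with the conclusion of Wiesendorf's theorem. It provides a basis of the homology of $\cP_q$ for each generic $q$, but it does not relate the bases belonging to different points, and it says nothing about characteristics other than two. We settle both matters.

Let $\eta:\nu(L)\to M$ be the normal exponential map. By a \emph{chamber} we mean a connected component of the set of vectors at which $d\eta$ is invertible. All geodesics defined by the vectors of a chamber have the same Morse index, the \emph{index} of the chamber. If $M$ is simply connected, the groups $H_*(\cP_q;R)$ for different $q$ are canonically isomorphic, and we denote them by $\cH_*(R)$.

\begin{thmA}
Let $L$ be a closed submanifold of a complete, simply connected Riemannian manifold $M$. Then all energy functionals are Morse-Bott functions if and only if $\cH_*(\Z_2)$ has a basis such that, for every $q\in M$, the homology of every open sublevel of $E_q$ is mapped isomorphically onto the span of a subset of this basis.

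In this case there is a canonical such basis, with one element of degree $k$ for each chamber of index $k$, and $\eta$ maps every chamber diffeomorphically onto a dense open subset of $M$ containing all non-focal points.
\end{thmA}

So the Betti numbers of the path space can be read off from the tangent focal locus. The same is true for those of every critical manifold (Corollary \ref{cor:crit}). For an isoparametric submanifold, our chambers correspond to the Weyl chambers, and the basis is that of Bott and Samelson \cite{BS} and of Hsiang, Palais and Terng \cite{HPT}. Theorem A says that this picture needs neither a reflection group nor constant multiplicities. Its statement about the chamber of index zero amounts to the equality of cut locus and first focal locus, which was proved for taut points in \cite[Proposition 6.1]{TT}.

Our second result describes the coefficients over which a submanifold can be taut.

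\begin{thmB}
For a closed submanifold $L$ of a complete Riemannian manifold, the following are equivalent.
\begin{enumerate}
\item $L$ is $\F$-taut for one field $\F$ of characteristic different from two.
\item $L$ is $\Z$-taut, and hence $\F$-taut for every field $\F$.
\item All $E_q$ are Morse-Bott functions, and every critical circle has an orientable negative bundle.
\item All $E_q$ are Morse-Bott functions, and $H_*(\cP_q;\Z)$ is torsion free.
\end{enumerate}
Suppose that $L$ is taut but these conditions fail, and let $l$ be the least index of a critical circle with non-orientable negative bundle. Then $H_k(\cP_q;\Z)$ is free for $k<l$, and $H_l(\cP_q;\Z)$ is the direct sum of a free group and a nonzero $\Z_2$-vector space.
\end{thmB}

Here a critical circle is a one-dimensional component of the critical set of some $E_q$. The closest earlier result is due to Thorbergsson \cite{Th88}. It concerns the first nonzero reduced integral homology group of a compact $\F$-taut submanifold of a Euclidean space, and says that its torsion has order two and vanishes if $\F$ does not have characteristic two. Integral perfection is elementary when all indices are even, as in \cite[Proposition 2.3]{W26b}. For real flag manifolds and loop spaces of symmetric spaces, the integral Morse complex was computed from the root system by Kocherlakota \cite{Ko}.

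In a Euclidean space both theorems become statements about the principal curvatures $\kappa_1(\xi)\geq\dots\geq\kappa_m(\xi)$ in the normal directions $\xi$.

\begin{thmC}
Let $L^m\subset\R^n$ be compact, connected and taut. For $0<k<m$, the Betti number $b_k(L;\Z_2)$ equals the number of connected components of
\[
N_k=\{\xi\in\nu(L)\mid \kappa_k(\xi)>\kappa_{k+1}(\xi)\}.
\]
Moreover, $L$ is $\Z$-taut if and only if, for all such $k$, the eigenvectors belonging to $\kappa_1,\dots,\kappa_k$ span an orientable vector bundle over $N_k$.
\end{thmC}

For a proper Dupin hypersurface with $g$ principal curvatures, this gives back the total Betti number $2g$ found in \cite{Th83}. We also obtain a restriction on the intersection form of a taut submanifold (Corollary \ref{cor:form}).

All torsion has order two in the homology of real Grassmannians \cite{Eh} and of manifolds of flags in $\R^n$ \cite{HMW}. One might therefore expect the last part of Theorem B to extend to all degrees. It does not.

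\begin{thmD}
For every finite abelian group $\Gamma$, there is a compact taut submanifold of a complete, simply connected Riemannian manifold such that $H_k(\cP_q;\Z)$ contains $\Gamma$ for some $k$.
\end{thmD}

The ambient manifolds in these examples are not compact. We do not know whether a compact taut submanifold of a Euclidean space can have torsion of order greater than two.

The proofs use the spaces $\Delta_v$ of broken geodesics introduced in \cite{W14}, and we also take from there the idea of studying them inductively by the Leray spectral sequence. The new point is to let $v$ vary over a whole chamber. In Section \ref{sec:tool} we show that the $\Delta_v$ form a proper family whose top Leray sheaf is a quotient of the orientation system of the negative bundle. Hence the homology class of $\Delta_v$ depends only on the chamber of $v$. The classes belonging to a fixed endpoint are linearly independent, so no two of them come from the same chamber. This leads to Theorem A in Section \ref{sec:basis}. In Section \ref{sec:Z} we locate the first failure of orientability at a critical circle, which gives Theorems B and C, and we construct the examples of Theorem D as orbits of polar actions.

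\section{Focal Chambers}

\subsection{Local Classes}

Throughout, $M$ is a connected complete Riemannian manifold and $L$ is an embedded submanifold that is closed as a subset, but need not be compact or connected. We assume that $M$ is simply connected. For Theorem B this is no restriction, because lifting paths identifies $\cP_q$, together with its energy, with a path space of the preimage of $L$ in the universal cover.

The letter $R$ stands for $\Z$ or a field. Cohomology means \v{C}ech cohomology, or equivalently sheaf cohomology \cite{Br}, with integer coefficients unless others are displayed. On absolute neighborhood retracts (ANRs) it agrees with singular cohomology.

For $v\in\nu(L)$ put
\[
\gamma_v(t)=\eta(tv)\quad(0\le t\le1),\qquad \mu(v)=\dim\ker d\eta_v,\qquad i(v)=\sum_{0<t<1}\mu(tv).
\]
The vector $v$ is \emph{focal} if $\mu(v)>0$. The image $F\subset M$ of the set of focal vectors has measure zero. Let $\nu_k$ be the open set of non-focal vectors with $i(v)=k$. Its components are the chambers of index $k$.

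Let $\cP$ be the Hilbert manifold of all $H^1$-paths $[0,1]\to M$ starting in $L$. We write $E(c)=\int\|\dot c\|^2$ and $\ell=\sqrt E$, and we denote by $\cP_q^{r}$ and $\cP_q^{<r}$ the subsets of $\cP_q$ where $\ell\leq r$ and $\ell<r$.

\begin{red}
We use the following standard facts (cf.\ \cite{Mi}, \cite{PT}, \cite{W14}). The critical points of $E_q$ are the $\gamma_v$ with $\eta(v)=q$. The Hessian at $\gamma_v$ is the sum of a coercive and a compact form, and it has index $i(v)$ and nullity $\mu(v)$. The function $i$ is lower semicontinuous, $\mu$ is upper semicontinuous, and the focal times along a ray, counted with multiplicity, depend continuously on the ray. For compact $K\subset M$, the set $\{v\mid \|v\|\leq r,\ \eta(v)\in K\}$ is compact.

Let $q\notin F$, and let $\dot\cP_q^r$ be obtained from $\cP_q^r$ by removing the finitely many critical points with $\ell=r$. Then, for small $\varepsilon>0$, the inclusions $\cP_q^{<r}\subset\dot\cP_q^r$ and $\cP_q^r\subset\cP_q^{<r+\varepsilon}$ are homotopy equivalences of ANRs.
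\end{red}

As in \cite{GoH}, we form the concatenation $c*\beta$ of two paths by running through $c$ until the time $\ell(c)/(\ell(c)+\ell(\beta))$ and through $\beta$ afterwards. This operation is continuous, and
\[
\ell(c*\beta)=\ell(c)+\ell(\beta).
\]
Concatenation with a path from $q$ to $q'$ is a homotopy equivalence $\cP_q\to\cP_{q'}$. These maps provide the identifications defining $\cH_*(R)$.

The maximal negative subspaces of the Hessian at $\gamma_v$ form a contractible set. By an \emph{orientation of $v$} we mean an orientation of one, hence all, of them. Let $\cO_v$ be the infinite cyclic group whose generators are the two orientations of $v$. These groups form a local system $\cO$ on each level set of $i$. A chamber is \emph{orientable} if $\cO$ is trivial on it.

\begin{dfn}
Let $v\in\nu_k$ and $q=\eta(v)$. A \emph{test map} at $v$ is a smooth map $\phi$ from a neighborhood of $\gamma_v$ in $\cP_q$ to $\R^k$ such that $\phi(\gamma_v)=0$ and the Hessian is positive definite on $\ker d\phi_{\gamma_v}$.
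\end{dfn}

For instance, in a Morse chart with $E_q=\|v\|^2-\|x\|^2+\|y\|^2$, the coordinate $x$ is a test map. The differential of a test map is an isomorphism on every maximal negative subspace, so it orients $v$.

The geodesics $\gamma_u$ with $u$ near $v$ form a local section of the endpoint map $\cP\to M$. We can therefore extend $\phi$ to a neighborhood $W$ of $\gamma_v$ in $\cP$ so that $\phi(\gamma_u)=0$ for all $u$ in a neighborhood $V$ of $v$. The Hessian is coercive on $\ker d\phi_{\gamma_v}\cap T_{\gamma_v}\cP_q$. After shrinking $V$ and $W$, the map $\phi$ restricts to a test map at each $u\in V$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
u\in V,\quad c\in W\cap\cP_{\eta(u)},\quad \phi(c)=0,\quad c\neq\gamma_u\quad\Longrightarrow\quad \ell(c)>\|u\|.
\end{equation}
Consider the space $X_V=\{(u,c)\mid u\in V,\ c\in\cP_{\eta(u)}^{\|u\|}\}$. On a neighborhood of the section $\{(u,\gamma_u)\}$ in $X_V$, the zero set of $\phi$ is exactly this section. Pulling back the generator of $H^k(\R^k,\R^k\setminus0)$ and using excision, we obtain a class $\theta_\phi$ on $X_V$ with support in the section. We denote its restriction to the fiber over $u$ by
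\[
\theta_u\in H^k\big(\cP_{\eta(u)}^{\|u\|},\ \cP_{\eta(u)}^{\|u\|}\setminus\{\gamma_u\}\big).
\]

\begin{lem}\label{lem:local}
The class $\theta_v$ depends only on the orientation induced by $\phi$, and it changes sign with this orientation. If $q\notin F$, then the $\theta_v$ with $\eta(v)=q$ and $\|v\|=r$ form a basis of $H^*(\cP_q^r,\dot\cP_q^r;R)$, and the homology of this pair is the dual free module.
\end{lem}

\begin{proof}
Let $\phi_0,\phi_1$ induce the same orientation, and let $N$ be a maximal negative subspace. After composing $\phi_1$ with a linear map of positive determinant, we may assume that $d\phi_0=d\phi_1$ on $N$. Let $N^\perp$ be the orthogonal complement of $N$ for the Hessian, and give $N$ and $N^\perp$ the norms defined by the absolute value of the Hessian. For $\phi_\lambda=(1-\lambda)\phi_0+\lambda\phi_1$, the kernel of $d\phi_\lambda$ is the graph of a map $T_\lambda:N^\perp\to N$ that is affine in $\lambda$. The Hessian is positive on this graph if and only if $\|T_\lambda Y\|<\|Y\|$ for all $Y\neq0$. This condition is convex, so all $\phi_\lambda$ are test maps, and \eqref{eq:taylor} holds uniformly in $\lambda\in[0,1]$. The first claim follows from homotopy invariance, and the second from excision and the Morse charts.
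\end{proof}

\subsection{The Family of Cycles}\label{sec:tool}

From now on, unless stated otherwise, all $E_q$ are assumed to be Morse-Bott functions. This means that the component $C_v$ of $v$ in $\eta^{-1}(\eta(v))$ is a compact submanifold, open in the fiber, with $T_wC_v=\ker d\eta_w$ for all $w\in C_v$. The norm, $i$ and $\mu$ are constant on $C_v$. We write $v\sim w$ if $C_v=C_w$.

The following is a non-recursive description of the spaces used in \cite{W14}.

\begin{dfn}
For $v\in\nu_k$, let $\Delta_v\subset\cP_{\eta(v)}$ consist of the paths $c$ for which there are numbers $0=t_0\leq t_1\leq\dots\leq t_N=1$ and normal vectors $w_1,\dots,w_N$ of length $\|v\|$ such that
\[
w_N=v,\qquad t_aw_a\sim t_aw_{a+1}\quad(1\leq a<N),\qquad c=\gamma_{w_a}\ \text{ on }[t_{a-1},t_a].
\]
Put $\Delta^k=\{(v,c)\mid v\in\nu_k,\ c\in\Delta_v\}$, and let $\pi:\Delta^k\to\nu_k$ be the projection.
\end{dfn}

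All $c\in\Delta_v$ satisfy $\ell(c)=\|v\|$, and $\gamma_v$ is the only critical point among them.

\begin{lem}\label{lem:proper}
The map $\pi$ is proper.
\end{lem}

\begin{proof}
The relation $\sim$ is closed. Indeed, let $u_n\sim w_n$ with $u_n\to u$ and $w_n\to w$. The sets $C_{u_n}$ lie in a fixed compact set, so a subsequence converges in the Hausdorff metric. The limit is a connected subset of a fiber of $\eta$ containing $u$ and $w$.

After deleting redundant data in the definition, we have $0<t_1<\dots<t_{N-1}<1$ and $w_a\neq w_{a+1}$. Then $t_aw_{a+1}$ is focal, so $i(t_aw_a)=i(t_aw_{a+1})<i(t_{a+1}w_{a+1})$ and $N\leq k+1$. Allowing repetitions, we may thus always take $N=k+1$. The foot points of the $w_a$ lie within distance $\|v\|$ of $\eta(v)$. Hence the admissible data $(t_a,w_a)$ range over a compact set when $v$ does. The path $c$ depends continuously on these data in the $H^1$-topology.
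\end{proof}

Let $\cR^k$ be the $k$-th Leray sheaf of $\pi:\Delta^k\to\nu_k$. Since $\pi$ is proper, its stalk at $v$ is $H^k(\Delta_v)$. The classes $\theta_\phi$ give local sections of $\cR^k$. By Lemma \ref{lem:local}, they define a homomorphism of sheaves
\[
\theta:\cO\longrightarrow\cR^k ,
\]
which sends an orientation of $v$ to the restriction of $\theta_v$ to $\Delta_v$.

Next we describe the recursive structure of $\Delta_v$, in notation that will be used again later. Let $k>0$, let $t\in(0,1)$ be the largest number for which $tv$ is focal, and put
\[
C=C_{tv},\qquad m=\dim C,\qquad j=k-m .
\]
Then $i=j$ on $C$. By compactness and lower semicontinuity, there is $\rho\in(0,1)$ with $i(\rho w)=j$ for all $w\in C$. It follows that $\lambda w\in\nu_j$ for all $w\in C$ and $\rho\leq\lambda<1$. Put
\[
S=\rho\, C\subset\nu_j,\qquad s=\rho t .
\]
For $u\in S$, let $b_u$ be the path $\gamma_{u/s}|_{[s,t]}$ followed by $\gamma_v|_{[t,1]}$, rescaled to $[0,1]$. It has a corner unless $u=sv$. An element of $\Delta_v$ has no break in $[s,1]$ except possibly at $t$. Therefore
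\begin{equation}\label{eq:rec}
\pi^{-1}(S)\longrightarrow\Delta_v,\qquad (u,c)\longmapsto c*b_u,
\end{equation}
is a continuous bijection of compact metric spaces, by which we identify the two.

\begin{prp}\label{prp:tool}
Let $v\in\nu_k$.
\begin{enumerate}
\item[(a)] The covering dimension of $\Delta_v$ is at most $k$. The group $H^k(\Delta_v)$ is generated by $\theta_v$, and it is isomorphic to $\Z$ or $\Z_2$. In the first case we call $\Delta_v$ \emph{orientable}.
\item[(b)] For $k>0$, the space $\Delta_v$ is orientable if and only if all $\Delta_u$ with $u\in S$ are orientable and $\cO|_S$ is isomorphic to the orientation system of the manifold $S$.
\item[(c)] The set of $v$ for which $\Delta_v$ is not orientable is open.
\end{enumerate}
\end{prp}

\begin{proof}
We use induction on $k$. For $k=0$ we have $\Delta_v=\{\gamma_v\}$. Let $k>0$. By \eqref{eq:rec}, $\Delta_v$ maps onto the $m$-manifold $S$ with fibers of dimension at most $j$. So $\dim\Delta_v\leq k$, by the theorem of Hurewicz on dimension-lowering maps. For open $D\subset S$, the Leray spectral sequence gives an isomorphism
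\begin{equation}\label{eq:leray}
H_c^k(\pi^{-1}(D))\cong H_c^m(D;\cR^j),
\end{equation}
compatible with extension by zero. For $a\in H^m_c(D)$ and $b\in H^j(\pi^{-1}(D))$, it sends $\pi^*a\cup b$, up to sign, to the product of $a$ with the section of $\cR^j$ defined by $b$.

\emph{Claim. If $D$ is an open disc containing $sv$, then under \eqref{eq:leray} the class $\theta_v$ is the image under $\theta$ of a generator of $H_c^m(D;\cO)\cong\Z$.}

It suffices to treat small discs, and we do so by choosing a suitable test map. Put $q=\eta(v)$. For $c\in\cP_q$ near $\gamma_v$, let $c'\in\cP$ be the path $c|_{[0,s]}$ rescaled to $[0,1]$. Since $sv$ is not focal, there is a unique $u$ near $sv$ with $\eta(u)=c(s)$. Replacing $c'$ by $\gamma_u$ defines a smooth retraction $P$ of a neighborhood of $\gamma_v$ onto a submanifold $\cB\subset\cP_q$. We have
\[
T_{\gamma_v}\cP_q=T'\oplus T_{\gamma_v}\cB,
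\]
where $T'=\ker dP$ consists of the fields vanishing on $[s,1]$, and $T_{\gamma_v}\cB$ of the fields that are $L$-Jacobi fields on $[0,s]$. The summands are orthogonal for the Hessian. On $T'$, the Hessian is a positive multiple of the Hessian at $\gamma_{sv}$. Hence it is non-degenerate of index $m$ on $T_{\gamma_v}\cB$.

Choose a smooth map $\chi:\cB\to\R^m$ vanishing at $\gamma_v$ such that the Hessian is positive definite on $\ker d\chi_{\gamma_v}$. Choose a test map $\psi$ at $sv$, extended to $\cP$ as above. Then
\[
\phi(c)=\big(\chi(P(c)),\,\psi(c')\big)
\]
is a test map at $v$. Indeed, its second component vanishes on $\cB$, so that $\ker d\phi=(T'\cap\ker d\psi)\oplus\ker d\chi$.

On $\Delta_v$, near $\gamma_v$, we have $P=g\circ\pi$ with $g(u)=\gamma_u*b_u$. The map $g$ is a smooth immersion of a neighborhood of $sv$ in $S$ into $\cB$, and $E\circ g$ is constant. As $\gamma_v$ is critical, the Hessian vanishes on the image of $dg_{sv}$. This image therefore meets $\ker d\chi$ trivially, and $\chi\circ g$ is a chart of $S$ at $sv$. From $\phi|_{\Delta_v}=(\chi\circ g\circ\pi,\psi)$ we conclude that $\theta_v=\pi^*a\cup\theta_\psi$, where $a$ generates $H^m(D,D\setminus\{sv\})$. This proves the claim.

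The group $H^m(S;\cO)$ is generated by the image of $H^m_c(D';\cO)$, for any open disc $D'\subset S$. It is $\Z$ if $\cO|_S$ is the orientation system of $S$, and $\Z_2$ otherwise. By induction, reduction modulo $2$ factors through surjections $\cO\to\cR^j\to\Z_2$ of sheaves on $S$. Since $H^m(S;\,\cdot\,)$ is right exact, we get surjections
\[
H^m(S;\cO)\longrightarrow H^m(S;\cR^j)=H^k(\Delta_v)\longrightarrow H^m(S;\Z_2)=\Z_2 .
\]
By the claim, $\theta_v$ generates the middle group. If all $\Delta_u$ with $u\in S$ are orientable, the first map is an isomorphism. Otherwise the germ of $2\theta$ vanishes at some $u\in S$. Then $2\theta$ vanishes on a disc $D'$ around $u$, and the middle group is $\Z_2$. This proves (a) and (b). Finally, (c) holds because the set where a local section of a sheaf has zero germ is open.
\end{proof}

Define
\[
l=\sup\{k\mid \Delta_v\text{ is orientable for all non-focal $v$ with }i(v)\leq k\}\in\{0,1,\dots,\infty\}.
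\]
Put $l(R)=\infty$ if $R=\Z_2$, and $l(R)=l$ otherwise.

A compact metric space $\Delta$ of dimension at most $k$ has a cofinal system of finite open covers with nerves of dimension at most $k$. Hence its \v{C}ech homology and cohomology satisfy
\[
\check H_k(\Delta;R)=\mathrm{Hom}(H^k(\Delta),R),\qquad H^k(\Delta;G)=H^k(\Delta)\otimes G
\]
for every abelian group $G$. For an oriented vector $v\in\nu_k$ with $k\leq l(R)$, there is thus a unique class
\[
\sigma_v\in\check H_k(\Delta_v;R)\qquad\text{with}\qquad\langle\theta_v,\sigma_v\rangle=1 .
\]
A continuous map from $\Delta_v$ to an ANR sends $\sigma_v$ to a singular homology class. We keep the name $\sigma_v$ for its images in the sublevels containing $\Delta_v$ and in $\cH_k(R)$.

\begin{lem}\label{lem:basis}
Let $q\notin F$ and $0<r\leq\infty$. The classes $\sigma_v$ with $v\in\nu_k\cap\eta^{-1}(q)$ and $\|v\|<r$ generate $H_k(\cP_q^{<r};R)$ if $k\leq l(R)$, and they form a basis if $k<l(R)$.
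\end{lem}

\begin{proof}
Let $a$ be a critical level. For vectors $v,v'$ over $q$ of length $a$ and of the same index $k\leq l(R)$, we have $\langle\theta_{v'},\sigma_v\rangle=\delta_{vv'}$, because $\Delta_v$ contains no critical point other than $\gamma_v$. By Lemma \ref{lem:local}, these $\sigma_v$ are mapped to a basis of $H_k(\cP_q^a,\dot\cP_q^a;R)$. In particular, the connecting homomorphism vanishes on this group. Now use the exact sequences of the pairs $(\cP_q^a,\dot\cP_q^a)$ and induction over the critical levels. For $r=\infty$, pass to the direct limit.
\end{proof}

\subsection{A Common Basis}\label{sec:basis}

We first show that the focal set separates no open set. Let $C$ be a component of $\eta^{-1}(q)$. The terminal velocity map $\tau:C\to T_qM$, $\tau(w)=\dot\gamma_w(1)$, which is also used in \cite{W14} and \cite{W26b}, is an embedding into a round sphere. The image of $d\tau_w$ consists of the vectors $J'(1)$, where $J$ is an $L$-Jacobi field along $\gamma_w$ with $J(1)=0$. Any two $L$-Jacobi fields satisfy $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$. Comparing dimensions, we get
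\begin{equation}\label{eq:perp}
d\tau_w(T_wC)=(\im d\eta_w)^\perp .
\end{equation}

\begin{lem}\label{lem:avoid}
Every $H^1$-path in $M$ is an $H^1$-limit of smooth paths $\beta$ with the same endpoints and with $\beta((0,1))\cap F=\emptyset$.
\end{lem}

\begin{proof}
By the transversality theorem, we can approximate by smooth paths $\beta$ such that $\beta|_{(0,1)}$ is transversal to $\eta$. Suppose that $\beta(\lambda)=\eta(v)$ with $0<\lambda<1$ and $v$ focal. The function $\langle\tau,\dot\beta(\lambda)\rangle$ has a critical point $w$ on the compact manifold $C_v$. By \eqref{eq:perp}, $\dot\beta(\lambda)$ lies in the proper subspace $\im d\eta_w$. This contradicts transversality.
\end{proof}

\begin{lem}\label{lem:transport}
Let $U$ be a chamber of index $k\leq l(R)$.
\begin{enumerate}
\item[(a)] The class $\sigma_v\in\cH_k(R)$ is constant along every path of continuously oriented vectors in $U$.
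\item[(b)] Let $v\in U$, let $\beta$ be an $H^1$-path from $\eta(v)$ to a point $q\notin F$, and let $r>\|v\|+\ell(\beta)$. Then there is $v'\in U$ with $\eta(v')=q$ and $\|v'\|<r$ such that $c\mapsto c*\beta$ sends $\sigma_v$ to $\pm\sigma_{v'}$ in $H_k(\cP_q^{<r};R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u:[0,1]\to U$ be a smooth path of oriented vectors, let $\beta=\eta\circ u$, and let $r>\|u(0)\|+\ell(\beta)$. Denote by $\beta^\lambda$ and $\beta_\lambda$ the restrictions of $\beta$ to $[0,\lambda]$ and $[\lambda,1]$, rescaled to $[0,1]$. The Gauss lemma and the Cauchy-Schwarz inequality give
\[
\|u(\lambda)\|+\ell(\beta_\lambda)\leq\|u(0)\|+\ell(\beta^\lambda)+\ell(\beta_\lambda)\leq\|u(0)\|+\ell(\beta)<r .
\]
So the maps $f_\lambda(c)=c*\beta_\lambda$ define a continuous map $f$ from the pullback $u^*\Delta^k$ to $Y=\cP_{\beta(1)}^{<r}$.

Put $G=H_k(Y;R)$. By the universal coefficient theorem, there is $\alpha\in H^k(Y;G)$ inducing the identity of $G$. By Proposition \ref{prp:tool}, $\theta$ identifies the $k$-th Leray sheaf of $u^*\Delta^k\to[0,1]$ with coefficients in $G$ with the constant sheaf $u^*\cO\otimes G$. The section defined by $f^*\alpha$ is therefore constant. Its value at $\lambda$ is $(f_\lambda)_*\sigma_{u(\lambda)}\in G$. Hence $(f_0)_*\sigma_{u(0)}=\sigma_{u(1)}$ in $H_k(Y;R)$. This proves (a), and it proves (b) for smooth paths $\beta$ that lift to $U$ with initial vector $v$.

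In general, by Lemma \ref{lem:avoid} we may deform $\beta$, keeping $\ell(\beta)<r-\|v\|$, into a smooth path with $\beta((0,1])\cap F=\emptyset$. Since $v$ is not focal, $\beta$ lifts on some interval $[0,\lambda_0)$. By the Gauss lemma the lift stays in a compact set, so it accumulates at a vector over $\beta(\lambda_0)$. This vector is not focal, so the local inverse of $\eta$ continues the lift. Thus $\beta$ lifts to $U$ on all of $[0,1]$.
\end{proof}

We can now prove Theorem A in a more precise form.

\begin{thm}\label{thm:A}
For a closed submanifold $L$ of a complete, simply connected Riemannian manifold $M$, the following are equivalent.
\begin{enumerate}
\item Every $E_q$ is a Morse-Bott function.
\item There are a basis $(\sigma_U)$ of $\cH_*(\Z_2)$, indexed by the chambers, and $1$-Lipschitz functions $d_U:M\to\R$ such that, for all $q\in M$ and $r>0$, the inclusion induces an isomorphism
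\begin{equation}\label{eq:main}
H_*(\cP_q^{<r};\Z_2)\ \cong\ \mathrm{span}\{\sigma_U\mid d_U(q)<r\}.
\end{equation}
\end{enumerate}
In this case $\eta$ maps each chamber $U$ diffeomorphically onto an open set containing $M\setminus F$, and one can take $\sigma_U=\sigma_v$ and $d_U(\eta(v))=\|v\|$ for all $v\in U$.
\end{thm}

\begin{proof}
Condition (2) implies that $L$ is $\Z_2$-taut, and this implies (1) by \cite[Theorem 2.8]{TT}.

Assume (1). By Lemma \ref{lem:transport}(a), the class $\sigma_U=\sigma_v\in\cH_*(\Z_2)$ does not depend on $v\in U$. Let $q\notin F$. By Lemma \ref{lem:basis}, the $\sigma_v$ with $\eta(v)=q$ are linearly independent. So $U$ contains at most one vector over $q$. By Lemma \ref{lem:transport}(b) it contains one, which we call $v_U(q)$.

The map $\eta|_U$ is a local diffeomorphism. If it identified two vectors, then disjoint neighborhoods of them would cover a common open set, which contains a point outside $F$. We have just excluded this. So $\eta|_U$ is a diffeomorphism onto an open set containing $M\setminus F$.

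Put $d_U(q)=\|v_U(q)\|$ for $q\notin F$. Applying Lemma \ref{lem:transport}(b) to minimizing geodesics, we see that $d_U$ is $1$-Lipschitz. It therefore extends to $M$, and $d_U(\eta(v))=\|v\|$ on the closure $\overline U$ by continuity. For $q\notin F$, formula \eqref{eq:main} is Lemma \ref{lem:basis}.

Finally, let $q$ be arbitrary. Given $\varepsilon>0$, choose $q'\notin F$ with $d(q,q')<\varepsilon$. Concatenation with a minimizing geodesic and with its inverse gives maps
\[
\cP_q^{<r-2\varepsilon}\longrightarrow\cP_{q'}^{<r-\varepsilon}\longrightarrow\cP_q^{<r}
\]
whose composition is homotopic to the inclusion. A class $z\in H_*(\cP_q^{<r};\Z_2)$ comes from the first space if $\varepsilon$ is small, and so it comes from the middle space. By \eqref{eq:main} for $q'$, its image in $\cH_*(\Z_2)$ vanishes only if $z=0$. This image is a sum of classes $\sigma_U$ with $d_U(q')<r-\varepsilon$, and these satisfy $d_U(q)<r$. Conversely, if $d_U(q)<r-2\varepsilon$, then $\sigma_U$ comes from the middle space and hence from $\cP_q^{<r}$.
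\end{proof}

\begin{rem}
The basis involves no choices. In particular, an isometry of $M$ preserving $L$ acts on $\cH_*(\Z_2)$ by the permutation that it induces on the chambers. A point in a flat torus shows that the chambers need not be mapped injectively if $M$ is not simply connected.
\end{rem}

\begin{cor}\label{cor:crit}
Let $L$ be taut and $q\in M$. The closure of each chamber meets exactly one component of $\eta^{-1}(q)$. If $C$ is such a component, of index $i(C)$, then $b_j(C;\Z_2)$ is the number of chambers of index $i(C)+j$ whose closure meets $C$.
\end{cor}

\begin{proof}
The set $\overline U\cap\eta^{-1}(q)$ is the intersection over $\varepsilon>0$ of the compact sets $\overline{v_U(B_\varepsilon(q)\setminus F)}$. These are connected by Lemma \ref{lem:avoid}, so their intersection is nonempty and connected.

Let $n_j(C)$ be the number of chambers in question. For $q'\notin F$ close to $q$, it is the number of critical points of $E_{q'}$ of index $i(C)+j$ near $C$. Eliminating the directions normal to $C$ by the implicit function theorem, we identify these with the critical points of index $j$ of a Morse function on $C$. Thus $n_j(C)\geq b_j(C;\Z_2)$. Now fix $k=i(C)+j$, and sum over all components $C$ on a given level $r$. Both sides add up to $\dim H_k(\cP_q^{<r+\varepsilon},\cP_q^{<r};\Z_2)$, the left by \eqref{eq:main} and the right by Morse-Bott theory. So each inequality is an equality.
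\end{proof}

\section{Integral Coefficients}\label{sec:Z}

\subsection{Critical Spheres}

A focal vector $w$ is \emph{regular} if every nearby ray contains only one focal vector near $w$. By \cite{Wa} and \cite{He}, the focal vectors near a regular one form a smooth hypersurface of $\nu(L)$ on which $\mu$ is constant. The next lemma is the analogue of the fact that curvature surfaces of proper Dupin hypersurfaces are spherical. Only one point of the critical manifold is assumed to be regular.

\begin{lem}\label{lem:sphere}
If $w$ is a regular focal vector, then $C_w$ is diffeomorphic to a sphere.
\end{lem}

\begin{proof}
Put $C=C_w$, $m=\dim C$ and $q=\eta(w)$, and let $\Sigma$ be the focal hypersurface near $w$. Since $T_wC\subset T_w\Sigma$, the space $V=d\eta_w(T_w\Sigma)$ has codimension $m+1$ in $T_qM$.

Choose a compact tubular neighborhood $p:T\to C$ in $\nu(L)$ such that $T\cap\eta^{-1}(q)=C$ and $\eta$ embeds every fiber of $p$. Let $w(\lambda)$ be a smooth curve in $\Sigma$ with $w(0)=w$. For small $\lambda$, the connected manifold $C_{w(\lambda)}$ misses $\partial T$, so it lies in $T$. It is tangent to $\ker d\eta$, so $p:C_{w(\lambda)}\to C$ is an immersion of compact connected $m$-manifolds, and hence onto. For every $z\in C$, the curve $\eta(w(\lambda))$ therefore lies in the disc $\eta(p^{-1}(z))$, whose tangent space at $q$ is $\im d\eta_z$. This shows that $V\subset\im d\eta_z$ for all $z\in C$.

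By \eqref{eq:perp}, $\tau(C)$ lies in a translate of $V^\perp$. It also lies in a round sphere of $T_qM$. So the compact $m$-manifold $\tau(C)$ is contained in an $m$-sphere, and thus equal to it.
\end{proof}

For $k>0$, let us call $v\in\nu_k$ \emph{generic} if its last focal vector $tv$ is regular. The number $t$ is the $k$-th focal time, so it is continuous on $\nu_k$. Hence $v\mapsto\mu(tv)$ is upper semicontinuous, and it is locally constant on a dense open subset of $\nu_k$. By continuity of the focal times, all vectors in this subset are generic.

\subsection{The First Torsion}

We now identify the number $l$ from Section \ref{sec:tool} and compute the integral homology up to degree $l$.

\begin{thm}\label{thm:B}
Let $L$ be a taut submanifold of a complete, simply connected Riemannian manifold. Then $l$ is the least index of a non-orientable chamber, and also the least index of a critical circle with non-orientable negative bundle. In particular, $l=\infty$ if and only if there are none. For all integers $k\leq l$,
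\[
\cH_k(\Z)=\bigoplus_{U\ \mathrm{orientable}}\Z\,\sigma_U\ \oplus\bigoplus_{U\ \mathrm{not\ orientable}}\Z_2\,\sigma_U ,
\]
where $U$ runs through the chambers of index $k$ and $\sigma_U=\sigma_v$ for an oriented vector $v\in U$.
\end{thm}

\begin{proof}
Let $U$ be a non-orientable chamber of index $k\leq l$. Applying Lemma \ref{lem:transport}(a) to a loop that reverses the orientation, we find $2\sigma_U=0$ in $\cH_k(\Z)$. By Lemma \ref{lem:basis}, this is impossible for $k<l$. So all chambers of index less than $l$ are orientable, and the formula holds in these degrees.

A critical manifold $C$ is homotopic, through vectors of constant index, to a submanifold $\rho C$ of a chamber. Hence its negative bundle is orientable if and only if $\cO|_{\rho C}$ is trivial. This is the case whenever $i(C)<l$. If $l=\infty$, we are done.

Let $l<\infty$, and let $v\in\nu_{l+1}$ be generic with $\Delta_v$ non-orientable. Such vectors exist by Proposition \ref{prp:tool}(c). In the notation of \eqref{eq:rec}, all $\Delta_u$ with $u\in S$ are orientable, and $S$ is a sphere by Lemma \ref{lem:sphere}. By Proposition \ref{prp:tool}(b), $\cO|_S$ is not trivial. Therefore
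\begin{equation}\label{eq:circle}
\text{$S$ is a circle in a non-orientable chamber of index $l$,}
\end{equation}
and $C$ is a critical circle of index $l$ with non-orientable negative bundle. This proves both descriptions of $l$.

It remains to compute $\cH_l(\Z)$. This group is generated by the $\sigma_U$, which are independent modulo $2$ by Theorem \ref{thm:A}, and $2\sigma_U=0$ if $U$ is not orientable. It is thus enough to prove that in any linear relation among the $\sigma_U$ in $\cH_l(\Q)$, the orientable chambers have coefficient zero.

By Baire's theorem, there is $q\notin F$ such that all vectors in $\nu_{l+1}\cap\eta^{-1}(q)$ are generic. Fix a critical level $r$. Let
\[
Z\subset H_l(\dot\cP_q^r;\Q)=H_l(\cP_q^{<r};\Q)
\]
be the span of the $\sigma_u$ for which $\eta(u)=q$, $\|u\|<r$ and $u$ lies in a non-orientable chamber of index $l$. We claim that
\begin{equation}\label{eq:bdry}
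\partial H_{l+1}(\cP_q^r,\dot\cP_q^r;\Q)\subset Z .
\end{equation}
Let $\alpha\in H^l(\dot\cP_q^r;\Q)$ annihilate $Z$, and write its coboundary as $\delta\alpha=\sum a_v\theta_v$ according to Lemma \ref{lem:local}. We have to show that all $a_v$ vanish. If $\Delta_v$ is orientable, then $\theta_v\neq0$ in $H^{l+1}(\Delta_v;\Q)$, whereas $\delta\alpha$ and the other local classes restrict to zero there. So $a_v=0$.

If $\Delta_v$ is not orientable, then \eqref{eq:circle} applies. Let $I\subset S$ be a closed arc with $sv$ in its interior $\mathring I$. The pair $(\pi^{-1}(I),\pi^{-1}(\partial I))$ is contained in $(\cP_q^r,\dot\cP_q^r)$. By the claim in the proof of Proposition \ref{prp:tool}, $\theta_v$ restricts to a generator of
\[
H^{l+1}(\pi^{-1}(I),\pi^{-1}(\partial I);\Q)\cong H^1_c(\mathring I;\cO\otimes\Q)\cong\Q ,
\]
and the other local classes restrict to zero. So $a_v=0$ follows once we know that $\alpha$ vanishes on $\pi^{-1}(u)=\Delta_u*b_u$ for both $u\in\partial I$. The path $b_u$ has a corner. We can therefore deform it, with fixed endpoints and strictly decreasing energy, into a path $\beta$ with $\|u\|+\ell(\beta)<r$. This deforms $\Delta_u*b_u$ into $\Delta_u*\beta$ inside $\dot\cP_q^r$. By \eqref{eq:circle} and Lemma \ref{lem:transport}(b), the image of $\sigma_u$ lies in $Z$, so $\alpha$ annihilates it. Since $\sigma_u$ detects $H^l(\Delta_u;\Q)\cong\Q$, the class $\alpha$ vanishes on $\pi^{-1}(u)$. This proves \eqref{eq:bdry}.

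Now consider a relation $\sum c_u\sigma_u=0$ in $H_l(\cP_q^r;\Q)$, where $\eta(u)=q$ and $\|u\|\leq r$. Pairing with the local classes shows that $c_u=0$ for $\|u\|=r$. The remaining sum, regarded in $H_l(\cP_q^{<r};\Q)$, lies in $Z$ by \eqref{eq:bdry}. This is a relation below the level $r$ with the same coefficients at the orientable chambers. By induction over the critical levels, these coefficients vanish. As every relation in $H_l(\cP_q;\Q)$ holds in some sublevel, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $L$ is $\Z$-taut and $q\notin F$, then the connecting homomorphisms of all pairs $(\cP_q^r,\dot\cP_q^r)$ vanish. The integral homology of each sublevel is then free, with one generator for each critical point, and so $L$ is taut over every field. By \cite[Theorem 2.8]{TT}, each of the four conditions thus implies the Morse-Bott property. Assuming this property, we show that each of them is equivalent to $l=\infty$.

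For (3) and (4) this is part of Theorem \ref{thm:B}. If $l=\infty$, then (2), and hence (1), holds by Lemma \ref{lem:basis}. If $l<\infty$, choose a non-orientable chamber $U$ of index $l$ and a point $q\notin F$, and put $v=v_U(q)$. Let $\F$ be a field of characteristic different from two. The class $\sigma_v\in H_l(\cP_q^{\|v\|};\F)$ is nonzero, because it pairs nontrivially with $\theta_v$. Its image in $H_l(\cP_q;\F)$ vanishes, because $2\sigma_U=0$. So (1) and (2) fail. The last statement of Theorem B is contained in Theorem \ref{thm:B}.
\end{proof}

\begin{rem}\label{rem:Z}
If $L$ is $\Z$-taut, then the proof of Theorem \ref{thm:A} gives \eqref{eq:main} with integer coefficients. In this case all negative bundles are orientable. By Proposition \ref{prp:tool}(b), applied to a vector just beyond a given critical manifold, so are all critical manifolds.
\end{rem}

\subsection{The Euclidean Case}

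If $M$ is a Euclidean space, then evaluation at $0$ is a homotopy equivalence $\cP_q^{<r}\to L\cap B_r(q)$, and $\cH_*(R)=H_*(L;R)$. So Theorem \ref{thm:A} provides a single basis of $H_*(L;\Z_2)$ such that the homology of the intersection of $L$ with any open ball is spanned by a part of it.

\begin{proof}[Proof of Theorem C]
Stereographic projection preserves the tautness of compact submanifolds \cite{CW}. It changes each shape operator only by a positive factor and a multiple of the identity, so it preserves the sets $N_k$ and the bundles over them. It also preserves condition (4) of Theorem B. We may thus assume that $L\subset S^n\subset\R^{n+1}$, and define $N_k$ by the normal bundle in $S^n$.

A normal vector of $L$ in $\R^{n+1}$ at $x$ has the form $v=\xi-ax$, with $\xi$ tangent to $S^n$ and $a\in\R$. Its shape operator is $A_\xi+a\cdot\mathrm{id}$. On variations of $\gamma_v$ through straight segments, the Hessian is $2(\mathrm{id}-A_\xi-a\cdot\mathrm{id})$, and it is positive on their orthogonal complement. Hence, for $0<k<m$,
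\[
\nu_k=\{\xi-ax\mid 1-\kappa_k(\xi)<a<1-\kappa_{k+1}(\xi)\}\cong N_k\times(0,1),
\]
and the eigenvectors belonging to $\kappa_1,\dots,\kappa_k$ span a maximal negative subspace. Now apply Theorems \ref{thm:A} and \ref{thm:B}. Note that a finite $l$ satisfies $0<l<m$, being the index of a critical circle with non-orientable negative bundle.
\end{proof}

\begin{exl}
For the Veronese surface $\R P^2\subset S^4$, the set $N_1$ is the complement of the zero section. It is connected and its line bundle is not orientable, in accordance with $H_1=\Z_2$.

Next, let $T^3\subset\R^4$ be a thin tube around a torus of revolution in $\R^3$. For the inner normal we have $\kappa_1>\kappa_2$ everywhere, while $\kappa_2=\kappa_3$ exactly on two tori, which cut $T^3$ into two pieces. So $N_1$ has one component of inner normals and two components of outer normals, in accordance with $b_1=3$.
\end{exl}

The following application uses that one integral basis serves two different distance functions.

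\begin{cor}\label{cor:form}
Let $L$ be a compact connected taut submanifold of a Euclidean space, of dimension $4j$ and with torsion free homology. Then the intersection form of $L$ is an orthogonal sum of forms $\langle\pm1\rangle$ and hyperbolic planes. In particular, if the form is even, then the signature is zero.
\end{cor}

\begin{proof}
We may assume that $L\subset S^n\subset\R^{n+1}$. By Theorem B, $L$ is $\Z$-taut and hence orientable. The functions $\|x-q\|^2$ and $\|x+q\|^2$ have a constant sum on $L$. So the involution $v\mapsto-v-2x$ of the normal spaces $\nu_x(L)$ induces an involution $U\mapsto U^*$ on the chambers of index $2j$.

Choose $q\notin F$ such that $f(x)=\|x-q\|^2$ has distinct critical values, and put $f_U=d_U(q)^2$. By Remark \ref{rem:Z}, applied to $q$ and to $-q$, the class $\sigma_U$ can be represented both in $\{f<f_U+\varepsilon\}$ and in $\{f>f_{U^*}-\varepsilon\}$, for every $\varepsilon>0$. Thus $\sigma_U\cdot\sigma_V=0$ if $f_U<f_{V^*}$ or $f_V<f_{U^*}$. With $g_U=f_U-f_{U^*}$, one of these inequalities holds whenever $g_U+g_V\leq0$ and $V\neq U^*$.

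Divide the basis into three blocks according to whether $g_U$ is negative, zero or positive. The first and the third block have the same size. The first is isotropic and orthogonal to the second, and the form is diagonal on the second. By unimodularity, these diagonal entries are $\pm1$. The orthogonal complement of the second block is then unimodular, with an isotropic subgroup of half its rank. Such a form is a sum of hyperbolic planes and copies of $\langle1\rangle\oplus\langle-1\rangle$.
\end{proof}

\subsection{Torsion in Higher Degrees}

We turn to Theorem D. We encode a polyhedron in a binary code, and we use the code to decide which circles in a polar action reverse the orientation of which others. The manifolds are assembled from their isotropy groups in the manner of \cite{GZ}. Their path spaces are described by amalgams, as for the unitary forms of Kac-Moody groups \cite{KP}, \cite{Ki}. Order complexes enter as they do in the homology of monoid algebras \cite{LS}.

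By a \emph{code} on a finite set $\Omega$ we mean a family $\cC$ of subsets that contains $\Omega$ and is closed under symmetric differences. Let $|\cC|$ be the order complex of $\cC\setminus\{\emptyset,\Omega\}$, ordered by inclusion.

\begin{lem}\label{lem:code}
Every compact polyhedron $Y$ is a retract up to homotopy of $|\cC|$ for some code $\cC$.
\end{lem}

\begin{proof}
Let $Y\subset\R^N$ be a retract of its $\varepsilon$-neighborhood, and triangulate $Y$ with mesh less than $\varepsilon/2$. Let $\Omega$ consist of the empty set, the sets of one vertex, and the pairs of vertices that are not joined by an edge. For a set $W$ of vertices, put
\[
[W]=\{I\in\Omega\mid |I\cap W|\text{ is odd}\}.
\]
The sets $[W]$ and their complements form a code $\cC$. Each $S\in\cC\setminus\{\emptyset,\Omega\}$ arises in this way from a unique nonempty set $W(S)$.

Let $S\subsetneq S'$ be two such elements. Then $S$, $S'\setminus S$ and $\Omega\setminus S'$ are nonempty members of $\cC$ that partition $\Omega$. Two of them do not contain the element $\emptyset\in\Omega$, so they have the form $[W_1]$ and $[W_2]$. As these are disjoint, $W_1$ and $W_2$ are disjoint, and each vertex of $W_1$ is joined by an edge to each vertex of $W_2$. Thus $W_1\cup W_2$ has diameter less than $\varepsilon$, and it contains $W(S)$ and $W(S')$.

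Send each $S$ to a vertex in $W(S)$ and extend affinely. This maps $|\cC|$ into the $\varepsilon$-neighborhood of $Y$, and from there to $Y$. On the other hand, $W\mapsto[W]$ preserves inclusions among the simplices of $Y$, so it maps the barycentric subdivision of $Y$ to $|\cC|$. The composition $Y\to|\cC|\to Y$ is a simplicial approximation of the identity.
\end{proof}

Fix a code $\cC$ on $\Omega=\{1,\dots,n\}$ with $n\geq2$. For $h\in\{\pm1\}^n$ and $S\subset\Omega$, write $h^S=\prod_{a\in S}h_a$, and put
\[
\Pi=\{h\in\{\pm1\}^n\mid h^S=1\text{ for all }S\in\cC\}.
\]
By linear algebra over $\Z_2$, a set $S$ belongs to $\cC$ if and only if $h^S=1$ for all $h\in\Pi$. We embed $\Pi$ in $G=\mathrm U(2)^n$ by $h\mapsto(\mathrm{diag}(1,h_a))_a$ and consider the subgroups
\[
G_1=\mathrm{SO}(2)^n\cdot\Pi,\qquad G_2=\{\mathrm{diag}(1,z)\mid |z|=1\}^n ,
\]
both of which contain $\Pi$. Let $X$ be the double mapping cylinder of the maps of classifying spaces $BG_1\leftarrow B\Pi\to BG_2$.

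\begin{lem}\label{lem:polar}
There is a complete, simply connected Riemannian $G$-manifold $M$ with a taut orbit $L\cong G/\Pi$ whose path spaces $\cP_q$ are weakly equivalent to the homotopy fiber of $B\Pi\to X$.
\end{lem}

\begin{proof}
The group $G_1\subset\mathrm O(2)^n$ acts on $(\R^2)^n$, and so does $G_2$ through an isomorphism $G_2/\Pi\cong\mathrm{SO}(2)^n$. Regard these as isometric actions on the ball model of the real hyperbolic space $\HH^{2n}$. The subspace $\HH^n$ spanned by the first axes of the $n$ factors meets the orbits orthogonally. The orbit space is an orthant in $\HH^n$, whose interior points have isotropy group $\Pi$. Give $G$ a biinvariant metric. Then the $G$-manifold $G\times_{G_i}\HH^{2n}$ has an orthant $Q_i$ as its orbit space. Over the interior $\mathring Q_i$ it is the product $G/\Pi\times\mathring Q_i$, where the factors are orthogonal and the second one carries the hyperbolic metric.

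The interior of $Q_1\subset\HH^n$ contains a closed half-space. Identify $Q_2$ with the mirror image of $Q_1$ in the boundary of this half-space. Then $\partial Q_1\subset\mathring Q_2$ and $\partial Q_2\subset\mathring Q_1$. Hence $Q=Q_1\cap Q_2$ is a right-angled convex polyhedron, and so it is the quotient of $\HH^n$ by a discrete reflection group.

Let $M_i$ be the part of $G\times_{G_i}\HH^{2n}$ over $Q_i\cap\mathring Q_{3-i}$. Glue $M_1$ and $M_2$ along $G/\Pi\times\mathring Q$ to obtain $M$, and join their metrics by a partition of unity on $Q$ that is locally constant near $\partial Q$. Then $G$ acts isometrically on $M$, and $M/G$ is isometric to $Q$. In particular, $M$ is complete. By \cite{W14} (Theorem D of the arXiv version), the leaves of a closed singular Riemannian foliation of a complete manifold are taut if the leaf space is isometric to the quotient, by a discrete group of isometries, of a manifold all of whose points are taut. This applies to $\HH^n$. So an orbit $L\cong G/\Pi$ over $\mathring Q$ is taut.

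Since $Q_i\cap\mathring Q_{3-i}$ is convex, $M_i$ retracts equivariantly onto the orbit $G/G_i$ over the vertex of $Q_i$. So $M$ is equivariantly homotopy equivalent to the double mapping cylinder of $G/G_1\leftarrow G/\Pi\to G/G_2$. As $G/G_2\cong(S^3)^n$ and $G_1/\Pi$ is connected, van Kampen's theorem shows that $M$ is simply connected. Finally, $\cP_q$ is equivalent to the homotopy fiber of $L\to M$. The Borel construction preserves this fiber, and it turns $L\to M$ into $B\Pi\to X$.
\end{proof}

We next give this homotopy fiber a cell structure. Decompose $\mathrm{SO}(2)$ into a vertex and an edge. Then $G_1$ has the cells $x_Sh$, where $S\subset\Omega$, $h\in\Pi$, and $x_S$ is the product of the edges of the factors in $S$. Choose a splitting of $G_2$ into $n$ circles such that $\Pi$ is generated by elements $g_1,\dots,g_n$, where $g_j=\pm1$ lies in the $j$-th circle. Subdivide the $j$-th circle at $1$ and $g_j$, and let $y_j$ be an edge from $1$ to $g_j$. Then $G_2$ has the cells $y_Jh$ with $J\subset\{1,\dots,n\}$ and $h\in\Pi$. In both groups the multiplication is cellular. In the cellular chain algebras, the $x_S$ multiply as in an exterior algebra, and
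\begin{equation}\label{eq:dga}
\partial x_S=0,\qquad hx_S=h^S\,x_Sh,\qquad \partial y_j=g_j-1,\qquad hy_J=y_Jh .
\end{equation}

Let $K=G_1*_\Pi G_2$ be the amalgamated product, and let $K_s$ be the set of its elements of word length at most $s$. By the normal form theorem, $K_s$ is obtained from $K_{s-1}$ by attaching the two spaces $G_{i_1}\times_\Pi\dots\times_\Pi G_{i_s}$ with alternating indices, along the subcomplexes where some entry lies in $\Pi$. This makes $K$ a countable CW complex and a topological group with cellular multiplication. The cells of $K/\Pi$ are the words whose letters are alternately of the forms $x_S$ and $y_J$, with $S$ and $J$ nonempty.

\begin{lem}\label{lem:amalgam}
The homotopy fiber of $B\Pi\to X$ is weakly equivalent to $K/\Pi$.
\end{lem}

\begin{proof}
Let $T$ be the double mapping cylinder of $K/G_1\leftarrow K/\Pi\to K/G_2$, and let $T_s$ be the image of $K_s/\Pi\times[0,1]$ in $T$. Then $T_0$ is an interval. Given an alternating sequence of indices, put $Z_s=G_{i_1}\times_\Pi\dots\times_\Pi G_{i_s}/\Pi$, and let $Z_s'$ be the subcomplex where some entry lies in $\Pi$. We obtain $T_s$ from $T_{s-1}$ by attaching, for both sequences, the mapping cylinder of the projection $Z_s\to Z_{s-1}$ along that of $Z_s'\to Z_{s-1}$. Both cylinders retract onto $Z_{s-1}$, so $T_{s-1}\subset T_s$ is a homotopy equivalence. Hence $T$ is contractible. Its Borel construction is therefore equivalent to $BK$. It is also equivalent to $X$, compatibly with the maps from $B\Pi$. The fiber of $B\Pi\to BK$ is $K/\Pi$.
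\end{proof}

\begin{proof}[Proof of Theorem D]
Choose a compact polyhedron $Y$ with $H^2(Y)\cong\Gamma$, and a code $\cC$ as in Lemma \ref{lem:code}. By Lemmas \ref{lem:polar} and \ref{lem:amalgam}, it suffices to embed $\Gamma$ in a homology group of $K/\Pi$.

By \eqref{eq:dga}, the cellular differential of $K/\Pi$ is $\partial=-2d$, where $d$ is the following signed sum. It has one term for each letter $y_J$ of a word and each $j\in J$ such that $g_j$ acts by $-1$ on the part of the word to the right of this letter. In this term $j$ is deleted from $J$. If $J$ becomes empty, the neighboring $x$-letters are multiplied.

The words in which each element of $\Omega$ occurs in exactly one $x$-letter span a direct summand of the complex. In such a word, define the \emph{tail} of a $y$-letter as the union of the sets $S$ to its right. A letter whose tail belongs to $\cC$ is never changed by $d$, so $d$ preserves the number of such letters. As $\emptyset,\Omega\in\cC$, the words without such letters are
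\[
x_{S_0}\,y_{J_1}\,x_{S_1}\cdots y_{J_s}\,x_{S_s},\qquad s\geq0,
\]
where the $S_a$ partition $\Omega$ and the tails $T_a=S_a\cup\dots\cup S_s$, $1\leq a\leq s$, do not belong to $\cC$. These words span a direct summand $D$.

Filter $(D,d)$ by $s$. The associated graded complex is a sum over the chains $T_1\supsetneq\dots\supsetneq T_s$ of sets not in $\cC$. Up to a shift by $n$, each summand is a tensor product of $s$ complexes. The $a$-th factor is the exterior algebra on $y_1,\dots,y_n$ modulo its part of degree zero. Its differential is the contraction with the covector that is $1$ on the $y_j$ with $g_j^{T_a}=-1$ and $0$ on the others. This covector is primitive because $T_a\notin\cC$. So the full Koszul complex is exact, and the homology of the factor is $\Z$, in degree one.

The first page of the spectral sequence thus has one generator of total degree $n+s$ for each chain. Its differential omits $T_a$ with the sign $(-1)^{a-1+n-|T_a|}$ and multiplies the adjacent $x$-letters. Normalize the sign of each generator so that the product of its $x$-letters is $x_\Omega$, and then multiply it by $\prod_a(-1)^{n-|T_a|}$. The first page becomes the augmented chain complex of the order complex $\mathcal N$ of the sets not in $\cC$. For degree reasons there are no further differentials, so
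\[
H_{n+s}(D,d)\cong\widetilde H_{s-1}(\mathcal N;\Z).
\]

Now $\mathcal N$ and $|\cC|$ are complementary full subcomplexes of the order complex of all proper nonempty subsets of $\Omega$, which is a sphere of dimension $n-2$. Alexander duality gives
\[
H_{2n-4}(D,d)\cong\widetilde H_{n-5}(\mathcal N;\Z)\cong H^2(|\cC|)\supset\Gamma .
\]
Finally, $d$ and $\partial=-2d$ have the same cycles. Since $D$ is free, multiplication of cycles by $2$ embeds $H_*(D,d)$ in $H_*(D,\partial)$. Hence $\Gamma$ is a subgroup of $H_{2n-4}(\cP_q;\Z)$.
\end{proof}

\end{document}
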